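\documentclass[11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools,hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{assumption}{Assumption}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\ii}{\mathrm i}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\ul}{\mathrm{ul}}
\newcommand{\sL}{\mathsf L}
\newcommand{\sC}{\mathsf C}
\newcommand{\sW}{\mathsf W}
\newcommand{\sBV}{\mathsf{BV}}
\allowdisplaybreaks

\title{On the singular limit problem for nonlocal conservation laws:\\ The regularity threshold for kernels with fixed support}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
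We study nonlocal conservation laws whose kernel is a normalized power $\gamma^{1/\eta}$. Keimer and Pflug proved convergence to the local entropy solution as $\eta\to0$ when $\gamma$ has a bounded second derivative near the origin. We show that a negative derivative at the origin alone suffices, for all bounded nonnegative data and all nonincreasing Lipschitz velocities. Such kernels may oscillate in every neighborhood of the origin and can violate the maximum principle. The densities converge weakly, and for strictly concave fluxes the nonlocal terms converge strongly. For kernels that are $\sC^1$ near the origin and strictly decreasing velocities, the densities converge in $\sC(\sL^1_\loc)$. Two examples with Lipschitz kernels and fixed data show that these results are sharp. In particular, an arbitrarily small gap between the Dini derivatives at the origin can destroy even weak convergence.
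\end{abstract}

\section{Introduction}
We consider, for $(t,x)\in(0,T)\times\R$, the problem
\begin{equation}\label{eq:NL}
\partial_tq_\eta+\partial_x\big(V(W_\eta)q_\eta\big)=0,\qquad
W_\eta(t,x)=\int_0^\infty\gamma_\eta(z)q_\eta(t,x+z)\dd z,\qquad q_\eta(0,\cdot)=q_0,
\end{equation}
with the power scaling
\begin{equation}\label{eq:kernel}
\gamma_\eta\coloneqq c_\eta\gamma^{1/\eta},\qquad c_\eta\coloneqq\Big(\int_0^\infty\gamma^{1/\eta}\dd z\Big)^{-1},\qquad 0<\eta\le1 .
\end{equation}
If $\gamma$ has a strict global maximum at the origin, then $\gamma_\eta$ tends to a Dirac distribution. The singular limit problem asks whether $q_\eta$ then tends to the entropy solution $q^*$ of the local conservation law with flux $f(s)=sV(s)$.

Keimer and Pflug \cite{KP23} introduced this scaling and proved that $q_\eta$ and $W_\eta$ converge to $q^*$ in $\sC([0,T];\sL^1_\loc(\R))$. They assume that $\gamma$ is of class $\sW^{2,\infty}$ near $0$ with $\gamma'(0)<0$, that $q_0$ has finite total variation, and that $f$ is strictly concave. Their kernels are monotone near $0$, so the non-monotone part of $\gamma_\eta$ is an exponentially small tail.

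We determine how much regularity is needed at the origin. For kernels with a linear peak, Theorems~\ref{thm:main} and~\ref{thm:sharp} give the following picture.
\begin{itemize}
\item If $\gamma$ is $\sC^1$ near $0$ with $\gamma'(0)<0$, the conclusion of \cite{KP23} holds for all bounded data. Concavity of $f$ can be replaced by $V'<0$, locally uniformly.
\item If only the derivative $\gamma'(0)<0$ exists, then $q_\eta\to q^*$ weakly for every nonincreasing $V$, and $W_\eta\to q^*$ strongly if $f$ is strictly concave. Convergence of $q_\eta$ in $\sC(\sL^1_\loc)$ can fail, even for Lipschitz $\gamma$.
\item If the difference quotients of $\gamma$ at $0$ are only confined to an interval around $-1$, however short, then weak convergence can fail, again for Lipschitz $\gamma$.
\end{itemize}
The positive results also cover peaks $1-c_*x^p+o(x^p)$ of any order $p>0$. Weak convergence holds for every kernel that is asymptotically monotone in the sense of condition (K1) below.

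The main difficulty is that $\gamma_\eta$ may now oscillate on its own length scale. Constant states can then be linearly unstable, and no uniform bound on $q_\eta$ or $W_\eta$ is available. We enclose $\gamma_\eta$ between two monotone kernels of almost equal mass. Since $q_\eta\ge0$, this controls the primitive of $q_\eta$, and with it the mass of unit intervals. That bound replaces the maximum principle.

\subsection{Comparison with the existing convergence results}
For the spatial scaling $\eta^{-1}\gamma(\cdot/\eta)$, convergence for data of bounded variation was proved for the exponential kernel in \cite{CCDKP} and for convex kernels in \cite{CCMS}. Coclite, De Nitti and Huang \cite{CDH} obtained strong convergence of $W_\eta$ for data in $\sL^1\cap\sL^\infty$ and fluxes without affine parts. They treat strictly monotone kernels, and the constant kernel with affine $V$. Keimer and Pflug \cite{KP26} proved weak-star convergence for all sequences of monotone kernels by passing to Hamilton--Jacobi equations.

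All these results use monotone kernels and the maximum principle. For $\gamma$ monotone near $0$, our weak convergence result adds only the treatment of the tail to \cite{KP26}. The main novelty is the case of kernels that are monotone in no neighborhood of $0$, together with the matching counterexamples. The counterexamples of \cite{CCS} rely on kernels that look upstream. Ours look only downstream and are maximal at the origin.

Several tools come from earlier work. The use of primitives is from \cite{KP26}, and we combine it with the doubling argument of \cite{CL}. Surrogate nonlocal terms appear in \cite{KP23}. The entropy balance of Section~\ref{sec:surrogate} goes back to \cite{CCMS}, and its dissipation was used for compactness in \cite{CDH}. Lemma~\ref{lem:growth} follows the usual passage from linear to nonlinear instability \cite{Grenier}.

\subsection{Outline}
Section~\ref{sec:setting} states the assumptions, and Section~\ref{sec:kernel} collects estimates for the kernels. Section~\ref{sec:weak} proves convergence of the primitives and existence up to time $T$. Section~\ref{sec:surrogate} derives a commutator estimate from a surrogate nonlocal term. Section~\ref{sec:conv} proves strong convergence and ends with the main theorem. Section~\ref{sec:sharp} contains the counterexamples, and Section~\ref{sec:open} lists open problems.

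\section{Precise problem statement and assumptions}\label{sec:setting}
\subsection{Nonlocal dynamics}
\begin{assumption}[Initial datum and velocity]\label{ass:data}
We assume $q_0\in\sL^\infty(\R;\R_{\ge0})$ and $V\in\sW^{1,\infty}_\loc(\R)$ with $V'\le0$. We set $M\coloneqq\|q_0\|_\infty$ and $f(s)\coloneqq sV(s)$.
\end{assumption}

We write $(K\star h)(x)\coloneqq\int_0^\infty K(z)h(x+z)\dd z$ and $a\wedge b\coloneqq\min\{a,b\}$. Functions in $\sBV(\R_{>0})$ are understood to be integrable and right-continuous. For such a function $K$, the measure $\mu_K\coloneqq-DK$ on $(0,\infty)$ has total mass $K(0+)$, and for bounded $h$
\begin{equation}\label{eq:deriv}
\partial_x(K\star h)(x)=\int\big(h(x+z)-h(x)\big)\dd\mu_K(z)\qquad\text{for a.e. }x.
\end{equation}
We abbreviate $\mu_\eta\coloneqq\mu_{\gamma_\eta}$.

A solution of \eqref{eq:NL} on $[0,T]$ is a bounded weak solution in $\sC([0,T];\sL^1_\loc(\R))$. For $\sBV$ kernels, a unique solution exists locally in time, and it can be continued as long as it stays bounded \cite{CDKP}. The velocity $v\coloneqq V(W_\eta)$ is bounded and Lipschitz, and $q_\eta(t,\cdot)\ge0$ is the push-forward of $q_0$ by its flow. Along almost every characteristic,
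\begin{equation}\label{eq:char}
\dot q_\eta=\zeta\,q_\eta\,\partial_xW_\eta,\qquad\zeta\coloneqq-V'(W_\eta)\ge0 .
\end{equation}
Let $Q_0(x)\coloneqq\int_0^xq_0$, and let $Q_\eta$ be the function that equals $Q_0$ at $t=0$ and is constant along characteristics. Then $\partial_xQ_\eta=q_\eta$ and $\partial_tQ_\eta=-q_\eta v$.

\subsection{Assumptions on the kernel}
\begin{assumption}[Strict maximum at the origin]\label{ass:kernel}
We assume $\gamma\in\sBV(\R_{>0};\R_{\ge0})$, $\gamma(0+)=1$, and $\sup_{x\ge r}\gamma(x)<1$ for every $r>0$.
\end{assumption}
Assumptions~\ref{ass:data} and~\ref{ass:kernel} are in force throughout. For $0<s<1$, the first and last crossings of the level $s$ are
\[
\underline x(s)\coloneqq\inf\{x>0:\gamma(x)\le s\},\qquad\overline x(s)\coloneqq\sup\{x>0:\gamma(x)>s\}.
\]
They satisfy $0<\underline x(s)\le\overline x(s)\to0$ as $s\to1$.

\begin{definition}[Conditions at the origin]
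With $c_*,p>0$, we consider the following conditions.
\begin{description}
\item[(K1) Asymptotic monotonicity:] $\overline x(s)/\underline x(s)\to1$ as $s\to1$.
\item[(K2) Peak of finite order:] $\gamma(x)=1-c_*x^p+o(x^p)$ as $x\to0$.
\item[(K3) Differentiable expansion:] $\gamma$ is absolutely continuous on some $[0,\delta]$, and, outside a null set, $\gamma'(x)=-c_*px^{p-1}(1+o(1))$ as $x\to0$.
\end{description}
\end{definition}
Condition (K3) implies (K2) and monotonicity near $0$. Condition (K2) implies (K1), since both crossings are then asymptotic to $((1-s)/c_*)^{1/p}$. Monotonicity near $0$ also implies (K1).

The kernels of \cite{KP23} satisfy (K3) with $p=1$. The kernels $\e^{-x^2}$ and $(1-\sqrt x)^+$ satisfy (K3) with other values of $p$. The kernel $(1-x+x^2\sin(3/x))\mathbf 1_{(0,1/2)}$ satisfies (K2) and is monotone in no neighborhood of $0$.

\subsection{Local dynamics}
Let $q^*\in\sC([0,\infty);\sL^1_\loc(\R))$ be the Kruzhkov entropy solution of
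\[
\partial_tq+\partial_xf(q)=0,\qquad q(0,\cdot)=q_0 .
\]
It takes values in $[0,M]$. Moreover $q^*=\partial_xQ^*$, where $Q^*$ is the Lipschitz viscosity solution of $\partial_tQ+f(\partial_xQ)=0$ with datum $Q_0$. See \cite{KR}, and \cite[Sec.~3]{KP26} for bounded data and Lipschitz fluxes.

\section{Properties of the kernels}\label{sec:kernel}
For $0<\eps\le1$ we set
\[
[K]_\eps\coloneqq\eps\sum_{i\ge0}\operatorname*{ess\,sup}_{(i\eps,(i+1)\eps)}|K| .
\]
Then $\|K\|_{\sL^1}\le[K]_\eps\le\|K\|_{\sBV}$, and $|K\star h|\le[K]_1\sup_x\int_x^{x+1}|h|$.

Since $\gamma>s$ on $(0,\underline x(s))$, we have $c_\eta\le s^{-1/\eta}/\underline x(s)$ for every $s\in(0,1)$. Thus $c_\eta$ grows more slowly than any exponential in $1/\eta$, while $c_\eta\to\infty$ by dominated convergence. Away from $0$, the mass and the variation of $\gamma^{1/\eta}$ are exponentially small. Hence, for every fixed $\delta>0$,
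\begin{equation}\label{eq:tail}
r_\eta\coloneqq\int_\delta^\infty\gamma_\eta\dd z+|\mu_\eta|([\delta,\infty))\qquad\text{satisfies}\qquad c_\eta r_\eta\to0 .
\end{equation}

\begin{proposition}[Monotone envelopes]\label{prop:env}
Assume (K1). There are nonnegative, nonincreasing, bounded kernels $K^\pm_\eta$ with bounded support, and $R_\eta\ge0$, such that $K^-_\eta\le K^+_\eta$, $K_\eta^-\le\gamma_\eta\le K^+_\eta+R_\eta$, and
\[
\vartheta_\eta\coloneqq\Big|\int K^+_\eta-1\Big|+\Big|\int K^-_\eta-1\Big|+[R_\eta]_1\to0,\qquad\ell_\eta\coloneqq\int_0^\infty zK^+_\eta(z)\dd z\to0 .
\]
\end{proposition}
\begin{proof}
Fix $\theta>0$ and choose $s_0<1$ such that $\overline x(s)\le(1+\theta)\underline x(s)$ and $\overline x(s)\le\theta$ for $s\ge s_0$. With $n=1/\eta$,
\[
\gamma_\eta=c_\eta\int_{s_0}^1ns^{n-1}\mathbf 1_{\{\gamma>s\}}\dd s+R_\eta,\qquad R_\eta\coloneqq c_\eta(\gamma\wedge s_0)^n\le c_\eta s_0^{n-1}\gamma .
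\]
In particular $[R_\eta]_1\to0$. Define $K^-_\eta$ and $K^+_\eta$ by replacing $\{\gamma>s\}$ in the integral with $(0,\underline x(s))$ and $(0,\overline x(s))$, respectively. The pointwise inequalities hold almost everywhere, and
\[
1-o(1)\le\int K^+_\eta\le(1+\theta)\int K^-_\eta\le1+\theta,\qquad\ell_\eta\le\theta(1+\theta).
\]
It remains to let $\theta$ tend to zero sufficiently slowly with $\eta$.
\end{proof}

Under (K2) we put $G(z)\coloneqq\e^{-z^p}/\Gamma(1+1/p)$ and $G_\eps\coloneqq\eps^{-1}G(\cdot/\eps)$.

\begin{proposition}[Limit profile]\label{prop:profile}
Assume (K2). There is $\eps=\eps(\eta)\to0$ such that $[\gamma_\eta-G_\eps]_\eps\to0$ and, for small $\eta$, $\gamma_\eta\le2G_\eps+R'_\eta$ with $[R'_\eta]_1\to0$. Under (K3), the image of $\mu_\eta/c_\eta$ under $z\mapsto z/\eps$ converges in total variation to the probability density $\Pi(z)\coloneqq pz^{p-1}\e^{-z^p}$.
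\end{proposition}
\begin{proof}
Let $r=\eta^{1/(2p)}$ and $c'=\inf_{0<x<r}(-\log\gamma(x))/x^p$, so that $c'\to c_*$. Set $\eps=(\eta/c')^{1/p}$ and $\Gamma_\eta(z)=\gamma(\eps z)^{1/\eta}$. Then $\Gamma_\eta(z)\to\e^{-z^p}$ locally uniformly, and $\Gamma_\eta(z)\le\e^{-z^p}$ for $\eps z<r$. For $x\ge r$ and small $\eta$ we have $\gamma(x)\le\e^{-c_*\sqrt\eta/2}$, so that
\[
\gamma(x)^{1/\eta}\le\e^{-c_*/(4\sqrt\eta)}\gamma(x).
\]
Dominated convergence gives $[\Gamma_\eta-\e^{-z^p}]_1\to0$, and hence $\eps c_\eta\to G(0)$. The first claims follow with $R'_\eta=\gamma_\eta\mathbf 1_{[r,\infty)}$.

Under (K3), take $\delta$ so small that $\gamma$ decreases on $(0,\delta)$. Then $-\Gamma_\eta'\to\Pi$ almost everywhere, and $\int_0^{\delta/\eps}|\Gamma_\eta'|\le1$. Scheff\'e's lemma and \eqref{eq:tail} give the last claim.
\end{proof}

\section{Convergence of the primitives and existence}\label{sec:weak}
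\begin{theorem}[Uniform estimate for the primitives]\label{thm:weak}
Assume (K1) and let $T>0$. There is $C=C(M,V,T)$ such that, for all small $\eta$ and every $T'\le T$ up to which $q_\eta$ exists,
\[
\|Q_\eta-Q^*\|_{\sL^\infty((0,T')\times\R)}\le C\big(\vartheta_\eta+\sqrt{\ell_\eta}\big).
\]
\end{theorem}
\begin{proof}
The function $t\mapsto\|Q_\eta(t)-Q^*(t)\|_\infty$ is continuous and vanishes at $0$. The claimed bound tends to $0$, so by continuation we may assume $|Q_\eta-Q^*|\le1$ on $[0,T']\times\R$. Then
\begin{equation}\label{eq:mass}
\int_x^{x+1}q_\eta(t,y)\dd y\le M+2,
\end{equation}
and therefore $R_\eta\star q_\eta\le(M+2)\vartheta_\eta$.

Let $L$ be a Lipschitz constant of $V$ on $[0,M+1]$. Put $\sigma=\sqrt{\ell_\eta}$ and $d=(2M+2)\vartheta_\eta+\sigma$, and assume $d\le1/2$. Fix $\Lambda>MLd$. For small $\rho,\beta>0$ and $\langle x\rangle=\sqrt{1+x^2}$, the function
\[
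\Phi^\pm=\pm\big(Q_\eta(t,x)-Q^*(s,y)\big)-\frac{(x-y)^2}{2\sigma}-\frac{(t-s)^2}{2\rho}-\beta\langle x\rangle-\Lambda t
\]
attains its maximum over $t\in[0,T']$, $s\ge0$ and $x,y\in\R$. Suppose that $t,s>0$ at the maximum, and put $u=\pm(x-y)/\sigma$ and $\omega=\pm(t-s)/\rho$. Since $Q^*$ is a viscosity solution with $0\le\partial_xQ^*\le M$,
\[
u\in[0,M],\qquad\pm(\omega+f(u))\ge0 .
\]
Now move $(t,x)$ backward along its characteristic, on which $Q_\eta$ is constant. Maximality gives, with $v=v(t,x)$,
\begin{equation}\label{eq:Lambda}
\Lambda\le\mp(\omega+uv)+\beta|v|\le\pm u\big(V(u)-v\big)+\beta|v| .
\end{equation}
Maximality in $x$ gives, for all $z>0$,
\[
\pm\big(Q_\eta(t,x+z)-Q_\eta(t,x)-uz\big)\le\frac{z^2}{2\sigma}+\beta z .
\]
We integrate this against the nonnegative measure $\mu_K$ for $K=K_\eta^\pm$. Here $\int z\dd\mu_K=\int K$ and $\frac12\int z^2\dd\mu_K\le\ell_\eta$, and we obtain
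\[
\pm\Big((K^\pm_\eta\star q_\eta)(t,x)-u\int K^\pm_\eta\Big)\le\sigma+2\beta .
\]
As $q_\eta\ge0$, Proposition~\ref{prop:env} yields $\pm(W_\eta(t,x)-u)\le d+2\beta$. Since $V$ is nonincreasing, $\pm(V(u)-v)\le L(d+2\beta)$. For fixed $\eta$ the velocity is bounded, so this contradicts \eqref{eq:Lambda} when $\beta$ is small.

Thus $t=0$ or $s=0$ at the maximum, and then $\max\Phi^\pm\le M^2\sigma/2+C_\eta\rho$. Evaluate $\Phi^\pm$ on the diagonal and let $\beta,\rho\to0$ and $\Lambda\to MLd$. This gives $|Q_\eta-Q^*|\le M^2\sigma/2+TMLd$.
\end{proof}

\begin{theorem}[Existence and a weakened maximum principle]\label{thm:exist}
Assume (K1) and let $T,\delta>0$.
\begin{enumerate}
\item If $\gamma$ is absolutely continuous on $[0,\delta]$, then $q_\eta$ exists on $[0,T]$ for all small $\eta$.
\item If $\gamma$ is nonincreasing on $(0,\delta)$, the same is true, and $\|q_\eta\|_\infty\le M+Cr_\eta$.
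\end{enumerate}
\end{theorem}
\begin{proof}
We bound $q=q_\eta$ on every $[0,T']$ with $T'\le T$ on which it exists.

1. By \eqref{eq:tail}, $\mu_\eta$ is the sum of a bounded, compactly supported density and a measure of total variation at most $c_\eta/2$. Let $S$ be the essential supremum of $q$ on $[0,T']\times\R$. Then \eqref{eq:deriv} and \eqref{eq:mass} give
\[
\partial_xW_\eta\le C_\eta+c_\eta(S/2-q),
\]
with $C_\eta$ independent of $T'$. By \eqref{eq:char}, $S\le\max\{M,S/2+C_\eta/c_\eta\}$, which bounds $S$. This argument uses (K1) only through a bound on the mass of unit intervals.

2. Now $\mu_\eta\ge0$ on $(0,\delta)$. As long as $q\le M+1$, \eqref{eq:deriv} and \eqref{eq:char} give
\[
\dot q\le C\big(c_\eta(\|q(t)\|_\infty-q)+r_\eta\big).
\]
Let $B(t)=M+Cr_\eta t$ and $e(t)=(\|q(t)\|_\infty-B(t))^+$. Where $q>B$, we have $\dot q-\dot B\le Cc_\eta e$. Hence $e(t)\le Cc_\eta\int_0^te$, and so $e=0$. Since $B(T)<M+1$ for small $\eta$, the bound persists up to $T'$.
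\end{proof}

In the next two sections, $\eta\to0$ along any sequence for which the solutions exist on $[0,T]$, and we often drop the index $\eta$. Put
\[
\|h\|_\ul\coloneqq\sup_x\int_0^T\!\!\int_x^{x+1}|h|,\qquad\text{so that}\qquad\|K\star h\|_\ul\le\|K\|_{\sL^1}\|h\|_\ul .
\]
We have $|v|\le2|V(0)|-v$ and $\int_0^Tqv\dd t=Q_0-Q_\eta(T)$. Theorem~\ref{thm:weak} therefore gives
\begin{equation}\label{eq:ul}
\|q\|_\ul+\|qv\|_\ul\le C.
\end{equation}
It also gives, against test functions in $\sC^1_c([0,T]\times\R)$,
\begin{equation}\label{eq:weak}
q_\eta\rightharpoonup q^*,\qquad W_\eta\rightharpoonup q^*,\qquad q_\eta v\rightharpoonup f(q^*).
\end{equation}
The first two limits hold at each time, uniformly in $t$.

\section{Surrogate nonlocal term}\label{sec:surrogate}
We now average the solution with a monotone kernel, which need not be the kernel that drives the equation.

\begin{lemma}[Entropy balance for a surrogate]\label{lem:balance}
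Let $K\in\sBV(\R_{>0})$ be nonincreasing and $E=K\star q$. Let $\alpha\in\sW^{2,\infty}_\loc(\R)$, $\Psi'=\alpha''V$ and $\widetilde\Psi'=\Psi$. For $\varphi\in\sC^1_c([0,T]\times\R)$,
\begin{multline}\label{eq:balance}
\frac{\mathrm d}{\mathrm dt}\int\alpha(E)\varphi\dd x=\int\Big(\alpha(E)\varphi_t+\widetilde\Psi(E)\varphi_x+q\big(v\alpha'(E)-\Psi(E)\big)\,K*\varphi_x\Big)\dd x\\
-\iint q(y)H(y,z)\varphi(y-z)\dd\mu_K(z)\dd y,
\end{multline}
where $(K*\varphi_x)(y)=\int_0^\infty K(z)\varphi_x(y-z)\dd z$ and
\[
H(y,z)\coloneqq\int_{E(y-z)}^{E(y)}\alpha''(s)\big(V(s)-v(y)\big)\dd s .
\]
\end{lemma}
\begin{proof}
The function $E$ is Lipschitz, with $E_t=-\partial_x(K\star(qv))$. Put $B(y,x)=v(y)\alpha'(E(x))-\Psi(E(x))$. Applying \eqref{eq:deriv} to $E_t$ and $E_x$ and changing variables, we find
\[
\int\big(\alpha'(E)E_t+\Psi(E)E_x\big)\varphi\dd x=\iint q(y)\big(B(y,y)\varphi(y)-B(y,y-z)\varphi(y-z)\big)\dd\mu_K\dd y .
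\]
It remains to use the identities
\begin{gather*}
\int\Psi(E)E_x\varphi=-\int\widetilde\Psi(E)\varphi_x,\qquad B(y,y-z)-B(y,y)=H(y,z),\\
\int\big(\varphi(y)-\varphi(y-z)\big)\dd\mu_K(z)=(K*\varphi_x)(y).\qedhere
\end{gather*}
\end{proof}

\begin{proposition}[Commutator estimate]\label{prop:comm}
Assume (K2). Let $m>0$ and $g(s)\coloneqq V(s\wedge m)$, and let $h$ satisfy $|h(s)-h(s')|\le C|g(s)-g(s')|$ for $s,s'\ge0$. Then
\[
\int_0^T\!\!\int(q_\eta-W_\eta)\,h(W_\eta)\,\varphi\dd x\dd t\to0\qquad\text{for all }\varphi\in\sC_c^1([0,T]\times\R).
\]
\end{proposition}
\begin{proof}
Let $E=G_\eps\star q$ and $m'=2m+1$. By Proposition~\ref{prop:profile} and \eqref{eq:mass}, $\|W-E\|_\ul\to0$, and $W\le2E+1$ for small $\eta$.

\emph{Step 1: $\Delta\coloneqq|W\wedge m'-E\wedge m'|$ satisfies $\|q\Delta\|_\ul\to0$.}
Fix $t$ and divide $\R$ into closed cells $I$ of length $\eps$. On $I$, the function $\Delta$ vanishes outside the closed set $S_I=I\cap\{W\wedge E\le m'\}$. Both $\gamma_\eta$ and $G_\eps$ are at least $G(1)/(2\eps)$ on $(0,\eps)$. Evaluating $W\wedge E$ at the leftmost point of $S_I$ therefore gives $\int_{S_I}q\le Cm'\eps$.

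Let $d_i$ be the essential supremum of $|\gamma_\eta-G_\eps|$ on $(i\eps,(i+1)\eps)$. Then
\[
\sup_I|W-E|\le\sum_id_i\int_{I+[i\eps,(i+1)\eps]}q\dd x .
\]
We sum over the cells that meet a given unit interval and use \eqref{eq:mass}. This bounds the integral of $q\Delta$ over that interval by $Cm'[\gamma_\eta-G_\eps]_\eps\to0$.

\emph{Step 2: dissipation.}
Apply Lemma~\ref{lem:balance} with $K=G_\eps$, $\alpha'(s)=s\wedge m$ and a time-independent cutoff $\chi\ge0$. On $[0,\infty)$, the functions $\alpha'$ and $\Psi$ are bounded, while $\alpha$ and $\widetilde\Psi$ grow at most linearly. By \eqref{eq:mass} and \eqref{eq:ul},
\begin{equation}\label{eq:diss}
\int_0^T\!\!\iint q(y)H(y,z)\chi(y-z)\dd\mu_K\dd y\dd t\le C .
\end{equation}
Here $H=\int_{s_1}^{s_2}(V(s)-v(y))\dd s$ with $s_1=E(y-z)\wedge m$ and $s_2=E(y)\wedge m$.

Let $L>0$ be a Lipschitz constant of $V$ on $[0,m']$. If $E(y)\le m$, then $W(y)\le m'$ and $|v(y)-V(s_2)|\le L\Delta(y)$. If $E(y)>m$, then $s_1\le s_2=m$ and $v(y)\le V(W(y)\wedge m')\le V(s_2)+L\Delta(y)$. In both cases,
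\[
H\ge\int_{s_1}^{s_2}\big(V(s)-V(s_2)\big)\dd s-mL\Delta(y)\ge\frac{|g(E(y))-g(E(y-z))|^2}{2L}-mL\Delta(y).
\]
Multiply \eqref{eq:diss} by $\eps$ and note that $\eps\mu_K$ has mass $G(0)$. By Step~1 and the Cauchy--Schwarz inequality, the uniformly bounded functions
\[
D_\eta(z)\coloneqq\int_0^T\!\!\int q(x+\eps z)\,\big|g(E(x+\eps z))-g(E(x))\big|\,\chi(x)\dd x\dd t
\]
satisfy $\int D_\eta^2|G'|\dd z\to0$. Since $G'\ne0$ on $(0,\infty)$, it follows that $\int D_\eta G\dd z\to0$.

\emph{Step 3: conclusion.}
Choose $\chi\ge|\varphi|$. Then
\[
\Big|\iint\big(Eh(E)-G_\eps\star(qh(E))\big)\varphi\Big|\le C\int D_\eta G\dd z\to0 .
\]
Also $G_\eps\star(qh(E))-qh(E)\rightharpoonup0$, because $qh(E)$ is bounded in $\|\cdot\|_\ul$. This proves the claim with $E$ in place of $W$. Finally, $q|h(W)-h(E)|\le Cq\Delta$, and $s\mapsto sh(s)$ is globally Lipschitz. So $E$ may be replaced by $W$.
\end{proof}

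\section{Convergence to the entropy solution}\label{sec:conv}
\begin{theorem}[Oscillating kernels]\label{thm:osc}
Assume (K2), and let $f$ be strictly concave on $[0,\infty)$. Then $W_\eta\to q^*$ in $\sL^1_\loc([0,T]\times\R)$.
\end{theorem}
\begin{proof}
For $k\in[0,M]$, let $l_k(s)=f(k)+f'(k+)(s-k)$. Since $V(s)=f(s)/s\to\inf f'$ as $s\to\infty$, we can fix $m>M+1$ with $V(m)<f'(M+)$. Put $g(s)=V(s\wedge m)$ and $F(s)=sg(s)$.

On $[0,m]$, the function $l_k-F$ is strictly convex with minimum $0$ at $k$. Beyond $m$, it is affine with slope at least $f'(M+)-V(m)>0$. Hence for each $d\in(0,1)$ there is $c_d>0$ such that
\[
l_k(s)-F(s)\ge c_d\big(|s-k|-d\big)\qquad\text{for all }s\ge0,\ k\in[0,M].
\]
Let $\varphi\ge0$ be a test function. Since $qv\le qg(W)$, Proposition~\ref{prop:comm} and \eqref{eq:weak} give $\liminf\iint F(W)\varphi\ge\iint f(q^*)\varphi$. Consequently,
\[
\limsup\iint\big(l_k(W)-F(W)\big)\varphi\le\iint\big(l_k(q^*)-f(q^*)\big)\varphi\le C\iint|q^*-k|\varphi ,
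\]
and thus
\[
\limsup\iint|W-q^*|\varphi\le d\iint\varphi+C_d\iint|q^*-k|\varphi .
\]
Apply this to each member of a partition of unity on a compact set, with $k$ the corresponding mean of $q^*$. The sum of the last terms tends to $0$ as the partition is refined. Then let $d\to0$.
\end{proof}

\begin{theorem}[Kernels that are monotone near the origin]\label{thm:mono}
Assume (K2), and let $\gamma$ be nonincreasing on some $(0,\delta)$. Then $W_\eta\to q^*$ in $\sC([0,T];\sL^1_\loc(\R))$.
\end{theorem}
\begin{proof}
By Theorem~\ref{thm:exist}, $q,W\le m\coloneqq M+1$ for small $\eta$. Apply Lemma~\ref{lem:balance} with $K=\gamma_\eta\mathbf 1_{(0,\delta)}$, a convex $\alpha\in\sC^2$ and $\varphi\ge0$. Since $|W-E|\le mr_\eta$, we have $H\ge-Cr_\eta$. The measure $\mu_K$ has mass $c_\eta$, and $c_\eta r_\eta\to0$. With $h=V\alpha'-\Psi$ we obtain, uniformly in $0\le t_1\le t_2\le T$,
\begin{equation}\label{eq:ent}
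\Big[\int\alpha(W)\varphi\dd x\Big]_{t_1}^{t_2}\le\int_{t_1}^{t_2}\!\!\int\alpha(W)\varphi_t+\big(\widetilde\Psi(W)+qh(W)\big)\varphi_x\dd x\dd t+o(1).
\end{equation}
As $h'=V'\alpha'$, Proposition~\ref{prop:comm} applies to $h(\cdot\wedge m)$. For $t_1=0$ and $t_2=T$, we may therefore replace $qh(W)$ by $Wh(W)$. The resulting flux $\beta(s)=\widetilde\Psi(s)+sh(s)$ satisfies $\beta'=\alpha'f'$.

Moreover, $W_\eta(0)\to q_0$ in $\sL^1_\loc$. Every Young measure $\nu$ generated by $W_\eta$ thus satisfies
\[
\iint\langle\nu,\alpha\rangle\varphi_t+\langle\nu,\beta\rangle\varphi_x\dd x\dd t+\int\alpha(q_0)\varphi(0,\cdot)\dd x\ge0
\]
for all convex entropy pairs and all $\varphi\ge0$ vanishing at $t=T$. By DiPerna's uniqueness theorem \cite{DiPerna}, in the form given in \cite{EGH}, a boundedly supported Young measure with this property equals $\delta_{q^*}$. The proof of that theorem, by doubling of variables, needs only the Lipschitz continuity of $f$. Hence $W_\eta\to q^*$ in $\sL^1_\loc([0,T]\times\R)$.

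To obtain uniformity in time, let $t_\eta\to t$. Along a subsequence, $W_\eta(t_1)\to q^*(t_1)$ in $\sL^2_\loc$ for almost every $t_1$ and for $t_1=0$. Use \eqref{eq:ent} with $\alpha(s)=s^2$, $\varphi=\varphi(x)$, $t_2=t_\eta$ and such a time $t_1<t$, or with $t_1=0$ if $t=0$. This gives
\[
\limsup\int W_\eta(t_\eta)^2\varphi\le\int q^*(t_1)^2\varphi+C(t-t_1).
\]
Let $t_1\to t$. Since $W_\eta(t_\eta)\rightharpoonup q^*(t)$, the convergence is strong.
\end{proof}

For the densities we use the condition
\begin{equation}\label{eq:S}
\operatorname*{ess\,sup}_IV'<0\qquad\text{for every compact interval }I\subset(0,\infty).
\end{equation}
It holds if $f$ is strictly concave, because $s^2V'(s)=sf'(s)-f(s)$ is then negative and decreasing. It also allows non-concave fluxes such as $s\e^{-s}$.

\begin{theorem}[Strong convergence of the densities]\label{thm:dens}
Assume (K3) and \eqref{eq:S}. Then $q_\eta\to q^*$ in $\sC([0,T];\sL^1_\loc(\R))$.
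\end{theorem}
\begin{proof}
The densities are uniformly bounded. By Theorem~\ref{thm:mono} and Proposition~\ref{prop:profile}, $G_\eps\star q\to q^*$ in $\sC(\sL^1_\loc)$. The Fourier transform of $G\mathbf 1_{(0,\infty)}$ has no zero, since $\int G=1$ and
\[
\xi\int_0^\infty G(z)\sin\xi z\dd z=\int_0^\infty(1-\cos\xi z)|G'(z)|\dd z>0\qquad(\xi\ne0).
\]
By Wiener's theorem \cite[Ch.~9]{Rudin}, $\Pi$ is an $\sL^1(\R)$ limit of finite linear combinations of translates of this function. The sums of the coefficients tend to $\int\Pi=1$. With Proposition~\ref{prop:profile}, we conclude that
\[
\tilde q\coloneqq c_\eta^{-1}\int q(\cdot+z)\dd\mu_\eta(z)\to q^*\quad\text{in }\sC(\sL^1_\loc).
\]
By \eqref{eq:deriv}, $W_x=c_\eta(\tilde q-q)$.

Let $\varphi=\e^{-\langle x\rangle}$ and $\|h\|_\varphi=\int|h|\varphi$. Choose a smooth $k(t,x)\in[0,M]$ with bounded derivatives such that $d\coloneqq\sup_t\|k-q^*\|_\varphi$ is small. Since $v$ is Lipschitz,
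\[
|q-k|_t+(v|q-k|)_x=\operatorname{sgn}(q-k)\big(c_\eta k\zeta(\tilde q-q)-k_t-vk_x\big).
\]
Hence $y(t)=\|q-k\|_\varphi$ satisfies $y(0)\le d$ and
\[
y'\le c_\eta\Big(C\|\tilde q-k\|_\varphi-\int k\zeta|q-k|\varphi\dd x\Big)+C_k .
\]
Fix $\kappa>0$. By \eqref{eq:S}, we may take $k\zeta\ge c_\kappa>0$ outside the set $S=\{k<2\kappa\}\cup\{|W-k|>\kappa\}$. Let $\psi$ be a smooth function on $[0,\infty)$ with $\mathbf 1_{[0,2\kappa]}\le\psi\le\mathbf 1_{[0,3\kappa]}$. Weak convergence of $q$ and strong convergence of $W$ give, uniformly in $t$,
\[
\int_S|q-k|\varphi\le\int\psi(k)(q+k)\varphi+\frac C\kappa\|W-k\|_\varphi\le C\kappa+C_\kappa d+o(1).
\]
Since $c_\eta\to\infty$, we obtain $y'\le c_\eta c_\kappa\big(-y+C\kappa+C'_\kappa d+o(1)\big)$. Therefore $\limsup_\eta\sup_ty\le d+C\kappa+C'_\kappa d$. Let first $d\to0$ and then $\kappa\to0$.
\end{proof}

We collect the results in the main theorem.

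\begin{theorem}[Convergence to the local entropy solution]\label{thm:main}
Let Assumptions~\ref{ass:data} and~\ref{ass:kernel} and condition (K1) hold, and let $T>0$. If $\gamma$ is absolutely continuous or nonincreasing near $0$, then $q_\eta$ exists on $[0,T]$ for all small $\eta$. In every case, the following holds along each sequence $\eta\to0$ for which the solutions exist on $[0,T]$.
\begin{enumerate}
\item $Q_\eta\to Q^*$ uniformly on $[0,T]\times\R$. In particular, $q_\eta$ and $W_\eta$ converge to $q^*$ in distributions.
\item If (K2) holds and $f$ is strictly concave, then $W_\eta\to q^*$ in $\sL^1_\loc([0,T]\times\R)$.
\item If (K2) holds and $\gamma$ is nonincreasing near $0$, then $W_\eta\to q^*$ in $\sC([0,T];\sL^1_\loc(\R))$.
\item If (K3) and \eqref{eq:S} hold, then both $q_\eta$ and $W_\eta$ converge to $q^*$ in $\sC([0,T];\sL^1_\loc(\R))$.
\end{enumerate}
\end{theorem}
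\begin{proof}
Combine Theorems~\ref{thm:weak}, \ref{thm:exist}, \ref{thm:osc}, \ref{thm:mono} and~\ref{thm:dens}.
\end{proof}
Item~4 contains the main theorem of \cite{KP23}.

\section{Sharpness of the conditions at the origin}\label{sec:sharp}
One might hope that Assumption~\ref{ass:kernel} alone implies convergence. The next theorem disproves this. It also shows that (K3) cannot be weakened to (K2) in Item~4.

\begin{theorem}[Counterexamples]\label{thm:sharp}
In each of the following cases there are a Lipschitz kernel $\gamma$ satisfying Assumption~\ref{ass:kernel}, a positive datum $q_0\in\sC^1(\R)$ that is constant outside $[-3,3]$, and a sequence $\eta_n\to0$ with the stated properties.
\begin{enumerate}
\item Let $V(s)=1-s$. We have $\gamma(x)=1-x+o(x)$, and there are $a>0$ and $t_n\to0$ such that, for large $n$,
\[
\|q_{\eta_n}(t_n)-q^*(t_n)\|_{\sL^1(-1,1)}\ge a,\qquad\|q_{\eta_n}(t_n)\|_\infty\ge\|q_0\|_\infty+a/2 .
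\]
\item Let $V(s)=(1-s)^+$ and $\kappa>0$. We have $|\gamma(x)-(1-x)|\le\kappa x$ near $0$ and $q_0<1$. For some $t_*>0$,
\[
q_{\eta_n}\rightharpoonup q_0\qquad\text{on }(0,t_*)\times(-\tfrac12,\tfrac12),
\]
and this limit is not a weak solution of the local conservation law.
\end{enumerate}
\end{theorem}

In both examples, a small sawtooth in the kernel amplifies a tiny ripple in the datum. In the second, the amplified ripple creates a lattice of points that no mass can cross.

\subsection{An unstable kernel}
Let $a>0$ be a sufficiently small absolute constant and $N\ge a^{-3}$ an integer. Set
\[
w=a^2,\qquad\Theta=a^{-2},\qquad\theta=\Theta/N\le a,\qquad\xi=2\pi N .
\]
In this section, $C$ and $O(\cdot)$ involve only absolute constants, independent of $a$. The constants in $O_*(\cdot)$ may depend on $a$, $N$ and the function $b$ below, but not on $\eps$.

Let $\nu=w^{-1}\mathbf 1_{(w,2w)+\mathbb Z}$, and let $k$ be the continuous $1$-periodic function with mean zero and $k'=1-\nu$. Then $|k|\le1/2$. Choose an interval $J\subset[1,3]$ of length $1$ whose endpoints are zeros of $k(N\cdot)$ on increasing branches. Define
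\[
K(z)=K_N(z)\coloneqq\e^{-z}+\theta k(Nz)\mathbf 1_J(z),\qquad\nu_J(z)\coloneqq\nu(Nz)\mathbf 1_J(z).
\]
The kernel $K$ is positive and Lipschitz, $\int K=\int\nu_J=1$, and
\begin{equation}\label{eq:Kx}
\partial_x(K\star h)=\Theta(\nu_J-\mathbf 1_J)\star h+\e^{-\cdot}\star h-h .
\end{equation}
Taking $h=\e^{\ii\xi x}$ shows that $\widehat K\coloneqq\int K(z)\e^{\ii\xi z}\dd z$ satisfies $\ii\xi\widehat K=\Theta(1+O(a^2))$.

Let $b$ be smooth and constant outside $[-3,3]$, with $|b-1|\le a$. The linear growth rate of the frequency $\xi$ at the state $b$ is
\[
\lambda\coloneqq\ii\xi\big(b\widehat K-(1-b)\big),\qquad\operatorname{Re}\lambda\ge0.9\,\Theta .
\]
Fix $\chi\in\sC_c^\infty((-3,3);[0,1])$ with $\chi=1$ on $[-2,2]$. For small $\eps>0$, put
\[
\tau=\frac{3}{2\Theta}\log\frac1\eps,\qquad A(t,x)=a\chi(\eps x)\e^{\lambda(\eps x)(t-\tau)},\qquad P=\operatorname{Re}\frac{A\e^{\ii\xi x}}{\ii\xi}.
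\]
For $0\le t\le\tau$ we have $|A|\le\bar A(t)\coloneqq a\e^{0.9\Theta(t-\tau)}$ and $\partial_x^jA=O_*((\eps\tau)^j\bar A)$ for $j\le3$. Since $\bar A(0)=a\eps^{1.35}$, the ripple
\[
g_\eps(y)\coloneqq P_x(0,y/\eps)\in\sC_c^\infty((-3,3))\qquad\text{satisfies}\qquad\|g_\eps\|_{\sC^1}=O_*(\eps^{0.35}).
\]
The next two lemmata concern, in variables stretched by $1/\eps$, the problem
\begin{equation}\label{eq:micro}
q_t+(qV(W))_x=0,\qquad W=\widetilde K\star q,\qquad q(0,x)=(b+g_\eps+e)(\eps x).
\end{equation}
Here $\widetilde K\ge0$ satisfies $\|\widetilde K-K\|_{\sW^{1,1}}\le\eps^2$, and $e$ is supported in $[-3,3]$ with $\|e\|_\infty\le\eps^3$. We take $\eps$ small, depending only on $a$, $N$ and $b$.

\begin{lemma}[Growth of the ripple]\label{lem:growth}
Let $V(s)=1-s$. The solution of \eqref{eq:micro} exists on $[0,\tau]$, and there
\[
q=b(\eps x)+\operatorname{Re}(A\e^{\ii\xi x})+O(a^2),\qquad W=b(\eps x)+\frac\theta{2\pi}\Big(\operatorname{Im}(A\e^{\ii\xi x})+O(a^2)\Big).
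\]
\end{lemma}
\begin{proof}
\emph{Step 1: an approximate solution.}
Let $\mathcal N[U]=U_t+U_x(1-K\star U_x)$ and $K^\eps=\eps^{-1}K(\cdot/\eps)$. Define
\[
B_0'=b,\qquad B_1=-b(1-K^\eps\star b),\qquad2B_2=b\,K^\eps\star B_1'-B_1'(1-K^\eps\star b).
\]
The derivatives of these functions are bounded uniformly in $\eps$. The Taylor polynomial $B=\eps^{-1}\sum_{j=0}^2(\eps t)^jB_j(\eps x)$ therefore satisfies, in $\sW^{1,\infty}(\R)$ and for $t\le\tau$,
\[
\mathcal N[B]=O_*(\eps^2\tau^2),\qquad B_x=b(\eps x)+O_*(\eps\tau).
\]
For $U=B+P$, the residual is
\[
F\coloneqq\mathcal N[U]=\mathcal N[B]+\big(P_t+P_x(1-K\star B_x)-B_x\,K\star P_x\big)-P_x\,K\star P_x .
\]
By the choice of $\lambda$, the bracket vanishes when the slowly varying coefficients are frozen. So it is $O_*(\eps\tau\bar A)$ in $\sW^{1,\infty}$. Using $|\widehat K|\le C\theta$ in the last term, we get
\[
N|F|+|F_x|\le\mathcal F(t)\coloneqq C\Theta\bar A^2+O_*(\eps\tau\bar A+\eps^2\tau^2).
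\]

\emph{Step 2: the remainder.}
Let $Q$ be the primitive of $q$ that is constant along characteristics and agrees with $U$ for $t=0$ and $x$ near $-\infty$. Put
\[
u=U_x,\qquad R=Q-U,\qquad r=R_x,\qquad S=K\star r+(\widetilde K-K)\star q .
\]
Then $W=K\star u+S$ and, along characteristics,
\[
\dot R=uS-F,\qquad\dot r=rW_x+u_xS+uS_x-F_x .
\]
Let $y=\|r\|_\infty$ and $Y=N\|R\|_\infty$. Both are $O_*(\eps^2)$ at $t=0$.

As long as $y\le a$, we have $u,q=1+O(a)$ and $|u_x|\le CNa$, and \eqref{eq:Kx} gives $|W_x|\le Ca\Theta$. Integration by parts bounds $|\e^{-\cdot}\star r|$ and $|\mathbf 1_J\star r|$ by $2Y/N$. Hence
\[
N|S|\le2Y+\Theta y+O_*(\eps^2),\qquad|S_x|\le(\Theta+2)y+2Y+O_*(\eps^2).
\]
After enlarging the constants in $\mathcal F$, it follows that
\[
N|\dot R|\le4Y+2\Theta y+\mathcal F,\qquad|\dot r|\le(1+Ca)\Theta y+CY+\mathcal F .
\]
For small $a$, the quantity $Z=y+Y/40$ thus obeys $Z(t)\le Z(0)+\int_0^t(1.1\,\Theta Z+2\mathcal F)$. The term $\bar A^2$ grows at the rate $1.8\,\Theta>1.1\,\Theta$, and $\e^{1.1\Theta\tau}=\eps^{-1.65}$. Gronwall's inequality gives
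\[
Z(t)\le Ca^2+O_*\big(\tau^2\eps^{0.7}+\tau^3\eps^{0.35}\big)\le C'a^2<a .
\]
So the bound $y\le a$ persists up to time $\tau$, and the formula for $q$ follows. For $W$, use $|S|\le C\theta a^2$ and $\widehat K=\frac{\theta}{2\pi\ii}(1+O(a^2))$.
\end{proof}

\begin{lemma}[Formation of barriers]\label{lem:barrier}
Let $V(s)=(1-s)^+$ and $\rho=\theta a/(2\pi)$, and assume $|b-(1-\rho-\rho\sqrt a)|\le\rho a$. Put $x_l=(l+\frac14)/N$ for $l\in\mathbb Z$, and $t_1=\tau+a^{1/4}/\Theta$. The solution of \eqref{eq:micro} is global, and
\[
W(t,x_l)\ge1\qquad\text{whenever }|\eps x_l|\le1\text{ and }t_1\le t\le\frac{w}{2N^2\eps}.
\]
\end{lemma}
\begin{proof}
All speeds lie in $[0,1]$, so the mass of unit intervals is bounded on bounded time intervals. The first part of the proof of Theorem~\ref{thm:exist} then gives global existence. The solution from Lemma~\ref{lem:growth} satisfies $W\le b+\rho(1+Ca)<1$ on $[0,\tau]$, so it is also the solution for the present $V$. At time $\tau$ we have $\|1-W\|_\infty\le3\rho$ and
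\[
1-W(\tau,x)=\rho\big(1-\sin\xi x+O(\sqrt a)\big)\qquad\text{for }|\eps x|\le2 .
\]

\emph{Step 1: $W$ exceeds $1$ on the lattice.}
Let $s=a^{1/4}$ and $j=qV(W)$. Since $|W_x|\le C\Theta\|q\|_\infty$, we have $q=1+O(s)$ on $[\tau,t_1]$. From $W_t=-\partial_x(\widetilde K\star j)$ we get $\|W_t\|_\infty\le C\Theta\|1-W\|_\infty$. Hence $W(t)=W(\tau)+O(\rho s)$ on $[\tau,t_1]$, and so
\[
j=\rho\big(1-\sin\xi x+O(s)\big)\qquad\text{for }|\eps x|\le2 .
\]
Let $|\eps x_l|\le3/2$. Since $\sin\xi(x_l+z)=\cos\xi z$, we find
\[
(\mathbf 1_J\star j)(x_l)=\rho(1+O(s)),\qquad(\nu_J\star j)(x_l)=O(\rho s).
\]
We integrate the equation for $W_t$ over $[\tau,t_1]$ and use \eqref{eq:Kx} and the continuity of $W$. This gives
\begin{equation}\label{eq:margin}
W(t_1,x_l)\ge1-C\rho s^2+\rho s(1-Cs)\ge1+\frac{\rho s}2=1+\frac{\theta a^{5/4}}{4\pi}.
\end{equation}

\emph{Step 2: the barriers persist.}
For $l\in\mathbb Z$, let $T_l=\inf\{t\ge t_1:W(t,x_l)<1\}$. During $[t_1,T_l]$, the constant $x_l$ is a characteristic, so no other characteristic crosses it. Let $|\eps x_l|\le3/2$ and
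\[
t_1\le t\le\min_{1\le i\le N^2}T_{l+i}+w/N .
\]
Consider the characteristic located at $x_l+z$ at time $t_1$, where $Nz\in[i-1,i]$ and $1\le i\le N^2$. At time $t$ it is located at $x_l+z'$ with $Nz\le Nz'\le i+w$.

The function $k(N\cdot)\mathbf 1_J$ is nondecreasing on $[(i-1+2w)/N,(i+w)/N]$, and its oscillation is at most $1$. Therefore
\[
K(z')\ge K(z)-\frac2N\e^{-z}-\theta\,\mathbf 1_{\{z\le3,\ Nz\in[0,2w]+\mathbb Z\}} .
\]
Integrate against $q(t_1,x_l+z)\le2$ over $0<z<N$. All other mass contributes nonnegatively to $W(t,x_l)$. Since $1/N=\theta a^2$, we obtain
\[
W(t,x_l)\ge W(t_1,x_l)-\frac4N-12\theta w-2\e^{-N}-O_*(\eps^2)\ge W(t_1,x_l)-C\theta a^2 .
\]
By \eqref{eq:margin}, the right-hand side exceeds $1$. Hence
\[
T_l\ge\min_{1\le i\le N^2}T_{l+i}+w/N .
\]
Each use of this inequality moves at most the distance $N$ to the right. Starting from $|\eps x_l|\le1$, it can be used at least $1/(2N\eps)$ times.
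\end{proof}

\subsection{Construction of the counterexamples}
\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
We choose integers $N_n\ge a^{-3}$, a smooth function $b_0$ that is constant outside $[-3,3]$, and $d>0$. They are specified below for each item. Put $\eps_0=1/4$ and choose $\eps_1\gg\eps_2\gg\cdots$ recursively. Given $b_{n-1}$, let $g_n$ be the ripple for $(N_n,b_{n-1},\eps_n)$, and set $b_n=b_{n-1}+g_n$. We take $\eps_n\le\eps_{n-1}^4$ so small that the lemmata apply and
\[
\|g_n\|_{\sC^1}\le2^{-n}(d\wedge1)\,\eps_{n-1}^3 .
\]
Then $q_0\coloneqq\lim b_n\in\sC^1$ satisfies $\|q_0-b_0\|_{\sC^1}\le d$ and $\|q_0-b_n\|_\infty\le\eps_n^3$.

Define
\[
\gamma(x)\coloneqq\begin{cases}K_{N_n}(x/\eps_n)^{\eps_n}&\text{for }x\in[\eps_n,3\eps_n],\ n\ge1,\\ \e^{-x}&\text{otherwise.}\end{cases}
\]
The function $\phi=-\log\gamma$ is Lipschitz with constant $Ca^{-4}$. On $[\eps_n,3\eps_n]$ it satisfies $|\phi(x)-x|\le C\theta_nx$, where $\theta_n=\Theta/N_n$. In particular, $\gamma$ is Lipschitz and satisfies Assumption~\ref{ass:kernel}.

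Let $\eta_n=\eps_n$. The function $\gamma(\eps_nz)^{1/\eta_n}$ equals $K_{N_n}(z)$ for $3\eps_{n+1}/\eps_n\le z\le\eps_{n-1}/\eps_n$. Both functions and their derivatives are bounded by $C_a\e^{-z/2}$, with $C_a$ depending only on $a$. Thus $\widetilde K\coloneqq\eps_n\gamma_{\eta_n}(\eps_n\cdot)$ satisfies
\[
\|\widetilde K-K_{N_n}\|_{\sW^{1,1}}\le C_a'\big(\eps_{n+1}/\eps_n+\e^{-\eps_{n-1}/(2\eps_n)}\big)\le\eps_n^2,
\]
provided the $\eps_n$ decrease fast enough. Therefore $q_{\eta_n}(\eps_nt,\eps_nx)$ solves \eqref{eq:micro} with $b=b_{n-1}$ and $e=q_0-b_n$. We write $\tau_n$ for the corresponding time $\tau$.

1. Take $N_n\to\infty$, $b_0=1$ and $d=a^2$. Then $\theta_n\to0$, so $\gamma(x)=1-x+o(x)$. At $t_n=\eps_n\tau_n\to0$, Lemma~\ref{lem:growth} gives
\[
q_{\eta_n}(t_n,x)=1+a\cos(2\pi N_nx/\eps_n)+O(a^2)\qquad\text{for }|x|\le2 .
\]
On the other hand, $|q^*-1|\le a^2$. Both inequalities follow, since the integral of the absolute value of the cosine over $(-1,1)$ tends to $4/\pi$.

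2. Take $N_n=N$ so large that $C\theta\le\kappa/2$. Choose $b_0$ within $\rho a/2$ of $1-\rho-\rho\sqrt a$, with $b_0'(0)\ne0$, and take $d<\min\{\rho a/2,|b_0'(0)|\}$. Then Lemma~\ref{lem:barrier} applies for every $n$. Put $t_*=w/(2N^2)$.

In the original variables, the barriers have spacing $\eps_n/N$ and last from time $\eps_n(\tau_n+a^{1/4}/\Theta)$ to time $t_*$. Every characteristic starting in $[-3/4,3/4]$ therefore moves by at most
\[
\eps_n\big(\tau_n+a^{1/4}/\Theta+1/N\big)\to0
\]
during $[0,t_*]$. Since characteristics preserve their order, $q_{\eta_n}(t)\rightharpoonup q_0$ on $(-\frac12,\frac12)$ for $t\le t_*$. This limit is stationary, but $\partial_xf(q_0)=(1-2q_0)q_0'$ does not vanish at $0$. So it is not a weak solution.
\end{proof}

\section{Open problems}\label{sec:open}
Differentiability at the origin suffices for the singular limit, and no two-sided bound on the difference quotients that leaves a gap can replace it. Several questions remain.
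(\textbf{1}) Condition (K1) is sufficient, but we do not claim that it is necessary for each individual kernel.
(\textbf{2}) In Item~2 of Theorem~\ref{thm:sharp}, the flux is strictly concave on the range of the datum, but not on all of $[0,\infty)$. We do not know whether weak convergence can fail for $V(s)=1-s$ under Assumption~\ref{ass:kernel}.
(\textbf{3}) For oscillating kernels, it is open whether $W_\eta$ converges strongly under (K1) alone, for non-concave fluxes, or uniformly in time. Item~1 of Theorem~\ref{thm:sharp} also leaves open whether $q_\eta$ converges in $\sL^1_\loc([0,T]\times\R)$ under (K2).
(\textbf{4}) If $\gamma$ is neither absolutely continuous nor monotone near $0$, our estimates hold as long as the bounded solution exists, but we have not excluded blow-up.

\end{document}
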